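\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\I{\mathcal{I}}
\def\Lip{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{An expansion formula for nonlinear Hawkes processes,\\ its sharp convergence threshold,\\ and application to insurance derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
\noindent
For a linear Hawkes process $H$, Hillairet, R\'eveillac and Rosenbaum expanded $\E[F\int Z\,dH]$ as a series over stressed scenarios, in which jumps are enforced at deterministic times. We extend their formula to counting processes with a general path-dependent intensity. The weights of the scenarios are deterministic, explicit and unique. For a nonlinear Hawkes process with a non-decreasing Lipschitz link $\phi$ and a signed kernel $\Phi$, the series converges on every horizon as soon as $\Lip(\phi)\|\Phi_+\|_1\le W(1/e)=0.2784\ldots$, where $W$ is Lambert's function. This constant cannot be improved. Above it, an explicit resummation converges geometrically if the process is purely exciting, whereas with inhibition all the terms may vanish although the expectation does not. A variant with acceptance factors holds with no smallness condition. We deduce pricing formulae and bounds for Stop-Loss type contracts.
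\end{abstract}

\section{Introduction}

Insurance claims often arrive in clusters, and this is documented in particular for cyber risk \cite{BBH}. The linear Hawkes process \cite{Hawkes} is the usual model for this effect. It cannot describe a contagion that saturates, nor a decrease of the frequency after an incident, such as the one that follows the release of a patch. The nonlinear Hawkes processes of Br\'emaud and Massouli\'e \cite{BM} can. Their intensity is
\begin{equation}\label{eq:introH}
\Lambda_t=\phi\Big(\int_{(0,t)}\Phi(t-s)\,dH_s\Big),
\end{equation}
where $\phi\ge 0$ is a link function and the kernel $\Phi$ may change sign. The rectified link $\phi(x)=(\mu+x)_+$ is the standard model of inhibition \cite{CGMT}.

The premium of a Stop-Loss contract involves quantities of the form $\E[F\int_{(0,T]}Z_t\,dH_t]$, where $F$ is a functional of $H$. They were computed for Cox processes by Hillairet, Jiao and R\'eveillac \cite{HJR}. For a linear Hawkes process, that is $\phi(x)=\mu+x$ with $\Phi\geq0$ bounded and $\|\Phi\|_1<1$, Hillairet, R\'eveillac and Rosenbaum \cite[Theorem 3.13]{HRR} proved that
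\begin{equation}\label{eq:HRR}
\E\Big[F\int_{(0,T]}Z_t\,dH_t\Big]=\sum_{n\ge1}\int_{0<v_n<\dots<v_1<T}\mu\prod_{i=2}^n\Phi(v_{i-1}-v_i)\;\E\big[(Z_{v_1}F)^{v_n,\dots,v_1}\big]\,dv_n\cdots dv_1 .
\end{equation}
The superscript means that jumps are enforced at the times $v_n,\dots,v_1$. Each expectation on the right is thus a stress test, and the weights of these tests are deterministic.

Later work went in two directions. The first is the one-step Mecke formula, in which the random intensity remains as a factor. It is now available for nonlinear Hawkes processes \cite{Massat} and for general counting processes \cite{HMR}. The second is the pseudo-chaotic expansion of Hillairet and R\'eveillac \cite{HR1,HPR1}, which represents functionals of a Poisson measure of finite intensity by non-compensated iterated integrals. It has led to explicit correlation formulae for linear models, including marked and multivariate ones \cite{HR2,HPR2}. To our knowledge, no analogue of \eqref{eq:HRR} has been obtained for \eqref{eq:introH}.

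This paper has three aims. Let $\rho_*=W(1/e)$ be the positive solution of
\begin{equation}\label{eq:rho}
\rho_*e^{1+\rho_*}=1 .
\end{equation}

\noindent 1. We extend \eqref{eq:HRR} to general intensities. Theorem \ref{th:main} identifies the only possible weights and shows that the formula holds whenever they are integrable. By Theorem \ref{th:threshold}, this is the case on every horizon if $\phi$ is non-decreasing and $\Lip(\phi)\|\Phi_+\|_1\le\rho_*$, and for every integrable kernel if $\phi$ is sublinear. For the linear link we recover \eqref{eq:HRR} for every integrable $\Phi\ge0$.

\medskip
\noindent 2. One might expect the formula to hold for all Lipschitz links, or at least in the stable range $\Lip(\phi)\|\Phi\|_1<1$ of \cite{BM}. Theorem \ref{th:sharp} shows that it does not: the constant $\rho_*$ is optimal, and so is our rate of convergence. The same theorem gives a process with rectified link for which no summation method can recover the expectation from the series.

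\medskip
\noindent 3. We give two formulae that need no smallness condition. For purely exciting processes, the series is summable at a geometric rate (Theorem \ref{th:sum}). For every Lipschitz link and every integrable signed kernel, \eqref{eq:HRR} holds once acceptance factors are inserted in the expectations (Theorem \ref{th:accept}).

\medskip
Our weights are alternating sums over subsets. Coefficients of this kind appear in the light-traffic and factorial moment expansions of Reiman and Simon \cite{RS} and B\l aszczyszyn \cite{Bl}, and in \cite{HR1}. There the points are added to the driving noise, while here they are imposed on the process itself, which is not the same thing in the presence of inhibition. We use the likelihood of the process instead of Malliavin calculus.

Section \ref{sec:prelim} sets the framework. Section \ref{sec:exp} contains the expansion formula and the study of its range of validity. Section \ref{sec:ins} treats insurance contracts. The moment estimates and the two counterexamples are proved in Section \ref{sec:tech}.

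\section{Configurations, intensities and thinning}\label{sec:prelim}

The horizon $T>0$ is finite. Kernels are defined on $(0,T]$ and extended by $0$, and $\|\cdot\|_1$ is the norm of $L^1(0,T)$. All functions are measurable.

\subsection{The space of finite configurations}

Let $\Gamma$ be the set of finite subsets of $(0,T]$. We identify a counting path with its set of jump times, and the subsets of cardinality $n$ with the points of the simplex $\Delta^n=\{0<v_n<\dots<v_1\le T\}$. The measure $dA$ on $\Gamma$ is the Lebesgue measure on each $\Delta^n$, with mass $1$ at $\emptyset$. For non-negative or integrable $f$ and $G$, one has the elementary identities
\begin{equation}\label{eq:LP}
\int\prod_{a\in A}f(a)\,dA=\exp\int_0^Tf(t)\,dt,\qquad
\int\sum_{A\subset X}G(A,X\setminus A)\,dX=\iint G(A,D)\,dA\,dD .
\end{equation}

\subsection{Representation of nonlinear Hawkes processes}

\begin{definition}
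An \emph{intensity} is a map $\lambda:(0,T]\times\Gamma\to\R_+$ such that, for all $t$ and $B$,
$$\lambda(t,B)=\lambda(t,B\cap(0,t))\qquad\text{and}\qquad\Theta(B):=\int_0^T\lambda(s,B)\,ds<\infty .$$
It is \emph{monotone} if $\lambda(t,B)\le\lambda(t,X)$ whenever $B\subset X$. Given $\mu>0$ and an integrable kernel $\Psi\ge0$, it is \emph{$(\mu,\Psi)$-dominated} if
$$\lambda(t,B)\le\bar\lambda(t,B):=\mu+\sum_{b\in B}\Psi(t-b).$$
\end{definition}

The Hawkes intensity with link $\phi$ and integrable kernel $\Phi$ is $\lambda(t,B)=\phi(\sum_{b\in B}\Phi(t-b))$. If $\phi$ is Lipschitz, it is dominated, with any positive $\mu\ge\phi(0)$ and with
\begin{equation}\label{eq:Psi}
\Psi=\Lip(\phi)\,|\Phi|\ \text{ in general},\qquad \Psi=\Lip(\phi)\,\Phi_+\ \text{ if $\phi$ is non-decreasing}.
\end{equation}
It is monotone if $\phi$ is non-decreasing and $\Phi\ge0$.

Let $N$ be a Poisson measure on $(0,T]\times\R_+$ with intensity $dt\,d\theta$. The equation
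$$H_t=\int_{(0,t]\times\R_+}\1_{\{\theta\le\Lambda_s\}}\,N(ds,d\theta),\qquad \Lambda_s=\lambda(s,H),$$
is solved jump after jump, up to a possible explosion. Multiplying the conditional densities of the successive jump times gives the classical likelihood formula (see \cite{Jacod} or \cite[Section 7.2]{DVJ}).

\begin{prop}\label{prop:lik}
For every intensity $\lambda$ and every $F:\Gamma\to\R_+$,
$$\E\big[F(H)\1_{\{\text{\rm no explosion}\}}\big]=\int F(X)\,e^{-\Theta(X)}\prod_{x\in X}\lambda(x,X)\,dX .$$
\end{prop}

Let $u$ be a bounded positive function of time. Applying Proposition \ref{prop:lik} to the intensity $u\lambda$, with $F=1$, shows that if $H$ does not explode, then
\begin{equation}\label{eq:super}
\E\Big[\prod_{x\in H}u(x)\,\exp\Big(-\int_0^T(u(t)-1)\Lambda_t\,dt\Big)\Big]\le1 .
\end{equation}

\section{An expansion formula for nonlinear Hawkes processes}\label{sec:exp}

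\subsection{The shifted processes}

\begin{definition}[Shifted process]
For $A\in\Gamma$, let $H^A$ be the solution of
$$H^A_t=|A\cap(0,t]|+\int_{(0,t]\times\R_+}\1_{\{\theta\le\lambda(s,H^A)\}}\,N(ds,d\theta).$$
The intensity is \emph{regular} if, for every $A$, the process $H^A$ almost surely does not explode.
\end{definition}

For a linear Hawkes process and $A=\{v_n,\dots,v_1\}$, this is the multi-shifted process of \cite{HRR}. The next lemma is proved in Section \ref{sec:mom}.

\begin{lemma}\label{lem:mom}
A $(\mu,\Psi)$-dominated intensity is regular, and $\E[r^{H_T}]<\infty$ for some $r>1$. If moreover $\|\Psi\|_1\le\rho_*$, then $\E[e^{2\Theta(H)}]\le\exp\big((1+1/\rho_*)\mu T\big)$.
\end{lemma}

\begin{lemma}\label{lem:mix}
Let $\lambda$ be regular, let $c$ be integrable on $\Gamma$, and let $G$ be bounded on $\Gamma^2$. Then
$$\int c(A)\,\E[G(A,H^A)]\,dA=\int e^{-\Theta(X)}\sum_{A\subset X}c(A)\,G(A,X)\prod_{x\in X\setminus A}\lambda(x,X)\,dX,$$
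and both sides converge absolutely.
\end{lemma}

\begin{proof}
The process $H^A\setminus A$ has intensity $(t,D)\mapsto\lambda(t,A\cup D)$. By Proposition \ref{prop:lik}, its law has density $e^{-\Theta(A\cup D)}\prod_{x\in D}\lambda(x,A\cup D)$ with respect to $dD$. Now apply \eqref{eq:LP}, first to $|c|$ and $|G|$, then to $c$ and $G$.
\end{proof}

\subsection{The expansion formula}

\begin{definition}[Weights]
Set $w(\emptyset)=0$ and, for $A\neq\emptyset$,
\begin{equation}\label{eq:w}
w(A):=\sum_{B\subset A\setminus\{\max A\}}(-1)^{|A|-1-|B|}\prod_{a\in A}\lambda(a,B).
\end{equation}
Set $\|w_n\|:=\int_{\Delta^n}|w(A)|\,dA$. For a bounded $U:(0,T]\times\Gamma\to\R$, set
$$\I(U):=\E\Big[\int_{(0,T]}U(t,H)\,dH_t\Big],\qquad a_n(U):=\int_{\Delta^n}w(A)\,\E\big[U(\max A,H^A)\big]\,dA .$$
\end{definition}

The choice $U(t,X)=Z(t,X)F(X)$ gives $\I(U)=\E[F\int Z_t\,dH_t]$. We do not need $Z$ to be predictable. When $U(t,X)=F(X)$ we write $a_n(F)$. For a Hawkes process, the first two weights are $\phi(0)$ and $\phi(0)\big(\phi(\Phi(v_1-v_2))-\phi(0)\big)$.

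The expansion comes from a polynomial identity. For $t\in X$ and $z\in\mathbb C$, let
$$P_{t,X}(z):=\sum_{A\subset X,\ \max A=t}z^{|A|}\,w(A)\prod_{x\in X\setminus A}\lambda(x,X).$$

\begin{lemma}\label{lem:alg}
With $X'=X\cap(0,t)$,
\begin{equation}\label{eq:P}
P_{t,X}(z)=\prod_{x\in X,\,x>t}\lambda(x,X)\sum_{B\subset X'}z\lambda(t,B)\prod_{b\in B}z\lambda(b,B)\prod_{x\in X'\setminus B}\big(\lambda(x,X)-z\lambda(x,B)\big).
\end{equation}
In particular, $P_{t,X}(1)=\prod_{x\in X}\lambda(x,X)$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:w} in the definition of $P_{t,X}$ and fix $B$. A point $x\in X'\setminus B$ contributes $-z\lambda(x,B)$ if it belongs to $A$, and $\lambda(x,X)$ otherwise. Summing over $A$ gives \eqref{eq:P}.

If $B\ne X'$ and $x$ is the smallest point of $X'\setminus B$, then $B$ and $X$ agree before $x$, so that $\lambda(x,X)=\lambda(x,B)$. At $z=1$, only the term $B=X'$ remains.
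\end{proof}

\begin{theorem}[Expansion formula]\label{th:main}
Let $\lambda$ be a regular intensity.
\begin{itemize}
\item[(i)] If $\sum_n\|w_n\|<\infty$, then $\E[H_T]<\infty$ and, for every bounded $U$,
\begin{equation}\label{eq:main}
\E\Big[\int_{(0,T]}U(t,H)\,dH_t\Big]=\sum_{n\ge1}\int_{\Delta^n}w(A)\,\E\big[U(\max A,H^A)\big]\,dA .
\end{equation}
\item[(ii)] The weights are unique. More precisely, let $c$ be integrable on each $\Delta^n$. Suppose that $\E[F(H)H_T]=\sum_{n\geq 1}\int_{\Delta^n}c(A)\E[F(H^A)]\,dA$ for every bounded $F$ supported on configurations of bounded cardinality. Then $c=w$ almost everywhere on each $\Delta^n$.
\item[(iii)] One has $\sum_n\|w_n\|\le\frac12\big(\E\big[e^{2\int_0^T\Lambda_tdt}\big]-1\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:mix}, the right-hand side of \eqref{eq:main} equals
$$\int e^{-\Theta(X)}\sum_{t\in X}U(t,X)\,P_{t,X}(1)\,dX .$$
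By Lemma \ref{lem:alg} and Proposition \ref{prop:lik}, this is $\I(U)$. The case $U=1$ gives $\E[H_T]<\infty$.

(ii) For such an $F$ the sum is finite, because $H^A\supset A$. Lemma \ref{lem:mix} and Proposition \ref{prop:lik} give, for almost every $X$,
$$\sum_{\emptyset\ne A\subset X}c(A)\prod_{x\in X\setminus A}\lambda(x,X)=|X|\prod_{x\in X}\lambda(x,X).$$
By Lemma \ref{lem:alg}, $w$ solves the same equations. The coefficient of $c(X)$ is $1$, so induction on $|X|$ gives $c=w$ almost everywhere.

(iii) Fix $t=\max A$ and bound \eqref{eq:w} by the sum of the absolute values of its terms. By \eqref{eq:LP}, and then by Proposition \ref{prop:lik} on $(0,t)$,
$$\int_{A'\subset(0,t)}|w(A'\cup\{t\})|\,dA'\le\int_{B\subset(0,t)}\lambda(t,B)\prod_{b\in B}\lambda(b,B)\,e^{\int_0^t\lambda(s,B)ds}\,dB=\E\Big[\Lambda_te^{2\int_0^t\Lambda_sds}\Big].$$
It remains to integrate over $t\in(0,T]$.
\end{proof}

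Thus an expansion with integrable deterministic weights exists if and only if $\sum_n\|w_n\|<\infty$. We now make this condition explicit.

\begin{theorem}[Convergence]\label{th:threshold}
Let $\lambda$ be $(\mu,\Psi)$-dominated, with $\|\Psi\|_1\le\rho$ for some $\rho>0$. Then
\begin{equation}\label{eq:rate}
\sum_{n\ge1}\Big(\frac{\rho_*}{\rho}\Big)^n\|w_n\|\le C_0:=\frac12\exp\Big(\frac{(1+\rho_*)\mu T}{\rho}\Big).
\end{equation}
If $\rho\le\rho_*$, then \eqref{eq:main} holds and, for every $M\geq 1$,
$$\Big|\I(U)-\sum_{n=1}^Ma_n(U)\Big|\le C_0\,\|U\|_\infty\,(\rho/\rho_*)^{M+1}.$$
In particular, \eqref{eq:main} holds for a Hawkes process with integrable kernel in each of the following cases:
\begin{itemize}
\item $\phi$ is Lipschitz and $\Lip(\phi)\|\Phi\|_1\le\rho_*$;
\item $\phi$ is Lipschitz and non-decreasing, and $\Lip(\phi)\|\Phi_+\|_1\le\rho_*$;
\item $\phi$ is locally bounded and $\phi(x)=o(|x|)$ as $|x|\to\infty$.
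\end{itemize}
\end{theorem}

\begin{proof}
Let $z=\rho_*/\rho$. The intensity $z\lambda$ has weights $z^{|A|}w(A)$. It is $(z\mu,z\Psi)$-dominated and $\|z\Psi\|_1\le\rho_*$. Theorem \ref{th:main}(iii) and Lemma \ref{lem:mom}, applied to $z\lambda$, give \eqref{eq:rate}. The error bound follows from $|a_n(U)|\le\|U\|_\infty\|w_n\|$.

The first two cases follow from \eqref{eq:Psi}. In the third, for every $\eps>0$ there is $\mu_\eps$ such that $\phi(x)\le\mu_\eps+\eps|x|$, and we take $\Psi=\eps|\Phi|$ with $\eps$ small.
\end{proof}

For a linear intensity, the alternating sum \eqref{eq:w} collapses and there is no threshold.

\begin{corollary}\label{cor:lin}
For any integrable $\Psi\ge0$, the weights of the linear intensity $\bar\lambda$ are
$$\bar w(\{v_n,\dots,v_1\})=\mu\prod_{i=2}^n\Psi(v_{i-1}-v_i),$$
and $\sum_n\|\bar w_n\|<\infty$. Hence \eqref{eq:HRR} holds for every integrable kernel $\Phi\geq 0$, with no bound on $\|\Phi\|_1$ or $\|\Phi\|_\infty$.
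\end{corollary}

\begin{proof}
Put $x_j=\1_{\{v_j\in B\}}$. The product in \eqref{eq:w} is $\prod_{i=1}^n\big(\mu+\sum_{j>i}\Psi(v_i-v_j)x_j\big)$. The alternating sum over $x_2,\dots,x_n\in\{0,1\}$ cancels every monomial in which one of these variables is missing. A monomial containing all of them must take $x_2$ from the first factor, then $x_3$ from the second, and so on, and $\mu$ from the last. This gives $\bar w$.

Choose $\beta>0$ such that
\begin{equation}\label{eq:beta}
\int_0^Te^{-\beta s}\Psi(s)\,ds\le\frac14 .
\end{equation}
Since $\sum_{i=2}^n(v_{i-1}-v_i)\le T$, we get $\|\bar w_n\|\le\mu Te^{\beta T}4^{1-n}$.
\end{proof}

\begin{remark}
In \cite{HRR}, formula \eqref{eq:HRR} is stated for functionals $F$ of $N$, the enforced atoms being placed at height $\Lambda_v$. It has to be read for functionals of $H$, which is how it is applied there. Indeed, for $\Phi=0$, $Z=1$ and $F=\1_{\{N((0,T]\times[0,\mu/2])=0\}}$, the right-hand side would be twice the left-hand side. A general $F$ should first be replaced by $\E[F\,|\,H]$.
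\end{remark}

\subsection{Optimality of the threshold}

\begin{theorem}\label{th:sharp}
\mbox{}
\begin{itemize}
\item[(a)] Let $\mu>0$, $0<\rho\le1$ and $0<R<\rho/\rho_*$. There exist a horizon $T$, a bounded kernel $\Phi\ge0$, a non-decreasing Lipschitz link with $\phi(0)=\mu$ and $\Lip(\phi)\|\Phi\|_1<\rho$, and a predictable $\{0,1\}$-valued $U$, such that $|a_n(U)|\ge R^n$ for all large $n$.
\item[(b)] Let $\rho>\rho_*$. There exist $T$, $\mu>0$, a bounded signed kernel with $\|\Phi_+\|_1<\rho$, and a bounded $F:\Gamma\to\R$ such that, for the link $\phi(x)=(\mu+x)_+$,
$$a_n(F)=0\ \text{ for every }n\ge1,\qquad\text{whereas}\qquad\E[F(H)H_T]>0 .$$
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{sec:growth} to \ref{sec:b}. By (a), the ratio $\rho/\rho_*$ in Theorem \ref{th:threshold} is optimal. When $\rho>\rho_*$ we may take $R>1$, and the series diverges. By Theorem \ref{th:main}(ii), no other choice of weights can remedy this.

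\begin{remark}
The constant $\rho_*$ is optimal for the class of models. A particular model may of course converge above it, as Corollary \ref{cor:lin} shows. The functional in (b) uses configurations that the shifted processes visit but $H$ does not. This is harmless below the threshold, where \eqref{eq:main} holds for every bounded $F$ on $\Gamma$. We do not know whether (b) can occur for a strictly positive link.
\end{remark}

\subsection{Expansions above the threshold}

For monotone intensities, such as the one in Theorem \ref{th:sharp}(a), the divergent series still determines the expectation. Given $\sigma>0$, let $\xi_1,\xi_2,\dots$ be independent variables with the logarithmic distribution $\P[\xi_i=j]=(1-e^{-\sigma})^j/(\sigma j)$, $j\ge1$. Set
$$\gamma_{M,n}:=\P[\xi_1+\dots+\xi_n\le M],\qquad\omega:=\frac{1-e^{-\sigma}}{1-e^{-\sigma-1}}<1 .$$

\begin{theorem}[Resummation]\label{th:sum}
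Let $\lambda$ be dominated and monotone. Take $\sigma$ so large that $C_1:=\E[H_T(1+6/\sigma)^{H_T}]<\infty$, which is possible by Lemma \ref{lem:mom}. For every bounded $U$ and every $M\geq 1$,
$$\Big|\I(U)-\sum_{n=1}^M\gamma_{M,n}\,a_n(U)\Big|\le C_1\,\|U\|_\infty\,\frac{\omega^{M+1}}{1-\omega}.$$
\end{theorem}

\begin{proof}
Let $e(z)=|z|+|1-z|\ge1$. If $0\le a\le b$, then
$$|z|a+|b-za|\le(b-a)+e(z)a\le e(z)b .$$
In \eqref{eq:P} we have $\lambda(x,B)\le\lambda(x,X)$, and $|z|\lambda(t,B)\le e(z)\lambda(t,X)$. The factor attached to $x\in X'$ depends only on $B\cap(0,x]$. Take absolute values, sum over whether the last point of $X'$ belongs to $B$, then do the same for the previous point, and so on. This gives
$$|P_{t,X}(z)|\le e(z)^{|X|}\prod_{x\in X}\lambda(x,X).$$
Therefore
$$S(z):=\int e^{-\Theta(X)}\sum_{t\in X}U(t,X)P_{t,X}(z)\,dX$$
is holomorphic on the ellipse $\mathcal E=\{e(z)<1+6/\sigma\}$, and $|S|\le C_1\|U\|_\infty$ there. Lemma \ref{lem:alg} gives $S(1)=\I(U)$. For small $|z|$, \eqref{eq:rate} and Lemma \ref{lem:mix} give $S(z)=\sum_na_n(U)z^n$.

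We now use a logarithmic change of variable, as in Barvinok's interpolation method \cite[Section 2.2]{Bar}. Let
$$\psi(\zeta):=\E[\zeta^{\xi_1}]=-\frac1\sigma\log\big(1-(1-e^{-\sigma})\zeta\big).$$
For $|\zeta|\le1/\omega$, the argument of the logarithm has positive real part and its modulus lies in $[e^{-\sigma-1},2]$. Hence $-1/\sigma\le\operatorname{Re}\psi\le1+1/\sigma$ and $|\operatorname{Im}\psi|\le\pi/(2\sigma)$. It follows that $e(\psi(\zeta))\le1+(2+\pi)/\sigma$, so $\psi(\zeta)\in\mathcal E$.

By Cauchy's inequality, the Taylor coefficients $b_j$ of $S\circ\psi$ satisfy $|b_j|\le C_1\|U\|_\infty\omega^j$. Since $\psi(0)=0$, they are $b_j=\sum_{n\le j}a_n(U)\P[\xi_1+\dots+\xi_n=j]$. Since $\psi(1)=1$, their sum is $\I(U)$. Truncating this sum at $j=M$ proves the claim.
\end{proof}

By Theorem \ref{th:sharp}(b), monotonicity cannot be dropped. If random factors are allowed, however, there is a formula for all dominated intensities. It is much simpler than the previous results. One follows the ancestors of a jump, as in the Palm description of linear Hawkes processes \cite{Kir}, and thins them. A branching construction of nonlinear Hawkes processes is studied in \cite{CL}.

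\begin{theorem}[Expansion with acceptance factors]\label{th:accept}
Let $\lambda$ be $(\mu,\Psi)$-dominated and set $\chi:=\lambda/\bar\lambda\in[0,1]$. For every bounded $U$, writing $A=\{v_n,\dots,v_1\}$,
\begin{equation}\label{eq:accept}
\I(U)=\sum_{n\ge1}\int_{\Delta^n}\mu\prod_{i=2}^n\Psi(v_{i-1}-v_i)\;\E\Big[U(v_1,H^A)\prod_{i=1}^n\chi(v_i,H^A)\Big]\,dA,
\end{equation}
and the series converges absolutely.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:alg} to $\bar\lambda$ at $z=1$, and multiply by $\prod_{x\in X}\chi(x,X)$. For $t\in X$ this gives
$$\sum_{A\subset X,\ \max A=t}\bar w(A)\prod_{a\in A}\chi(a,X)\prod_{x\in X\setminus A}\lambda(x,X)=\prod_{x\in X}\lambda(x,X).$$
The function $\bar w$ is integrable by Corollary \ref{cor:lin}. Apply Lemma \ref{lem:mix} with $c=\bar w$ and $G(A,X)=U(\max A,X)\prod_{a\in A}\chi(a,X)$, and then Proposition \ref{prop:lik}.
\end{proof}

\section{Insurance derivatives}\label{sec:ins}

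\subsection{The loss processes and the pricing formula}

We consider the contracts of \cite{HRR}, with claims arriving at the jump times $\tau_i$ of a process $H$ with dominated intensity. Let $(\eta_i,\vartheta_i)_{i\ge1}$ be i.i.d.\ and independent of $N$. Let $f,g,h$ be bounded non-negative functions, and let $\kappa\ge0$. The loss that triggers the contract and the loss that is covered are
$$L_T=\sum_{i=1}^{H_T}e^{-\kappa(T-\tau_i)}f(\eta_i),\qquad K_T=\sum_{i=1}^{H_T}e^{-\kappa(T-\tau_i)}g(\eta_i,\vartheta_i).$$
For $X=\{x_1,\dots,x_k\}$ and $t=x_j$, set
$$V(t,X):=e^{-\kappa(T-t)}\,\E\Big[g(\eta_j,\vartheta_j)\,h\Big(\sum_{i=1}^ke^{-\kappa(T-x_i)}f(\eta_i)\Big)\Big],$$
and set $V(t,X)=0$ if $t\notin X$. This does not depend on the enumeration of $X$, and $0\le V\le\|g\|_\infty\|h\|_\infty$. Conditioning on $H$ gives $\E[K_Th(L_T)]=\I(V)$. Theorem \ref{th:main} therefore yields the following extension of \cite[Theorem 4.3]{HRR}.

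\begin{corollary}
If $\sum_n\|w_n\|<\infty$, and in particular if $\|\Psi\|_1\le\rho_*$, then
$$\E[K_Th(L_T)]=\sum_{n\ge1}\int_{\Delta^n}w(A)\,\E[V(\max A,H^A)]\,dA .$$
\end{corollary}

\subsection{Lower and upper bounds}

The error estimates of Theorems \ref{th:threshold} and \ref{th:sum}, applied to $U=V$, bound the premium on both sides. The next bounds hold for every dominated intensity.

\begin{corollary}
Let $\Pi_M$ be the sum of the first $M$ terms of \eqref{eq:accept} for $U=V$, and let $\beta$ satisfy \eqref{eq:beta}. Then
$$\Pi_M\le\E[K_Th(L_T)]\le\Pi_M+\tfrac43\,\|g\|_\infty\|h\|_\infty\,\mu Te^{\beta T}\,4^{-M}.$$
\end{corollary}

\begin{proof}
The $n$-th term of \eqref{eq:accept} is non-negative and at most $\|V\|_\infty\|\bar w_n\|\le\|V\|_\infty\mu Te^{\beta T}4^{1-n}$.
\end{proof}

\section{Technical material}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:mom}}\label{sec:mom}

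Let $\beta$ satisfy \eqref{eq:beta}. For $X\in\Gamma$, domination gives
\begin{equation}\label{eq:disc}
\int_0^Te^{-\beta t}\lambda(t,X)\,dt\le\mu T+\frac14\sum_{x\in X}e^{-\beta x}.
\end{equation}
Let $s_k\le k$ be the expectation of $\sum e^{-\beta x}$, where the sum is over the first $k$ jumps of $H^A$ (all of them if there are fewer). Compensating the jumps that are not enforced and using \eqref{eq:disc}, we get $s_k\le|A|+\mu T+s_k/4$. So $(s_k)$ is bounded, and $H^A$ does not explode.

Next, apply \eqref{eq:super} with $u(t)=1+e^{-\beta t}$. By \eqref{eq:disc} and the inequality $\log(1+y)\ge y/2$ on $[0,1]$,
$$\E\Big[\exp\Big(\frac14\sum_{x\in H}e^{-\beta x}\Big)\Big]\le e^{\mu T}.$$
We can thus take $r=\exp(e^{-\beta T}/4)$.

Finally, suppose that $\|\Psi\|_1\le\rho_*$ and let $u=1/\rho_*$. By \eqref{eq:rho}, $(u+1)\rho_*=\log u$. Since $\Theta(H)\le\mu T+\rho_*H_T$,
$$e^{2\Theta(H)}=e^{(u+1)\Theta(H)}e^{-(u-1)\Theta(H)}\le e^{(u+1)\mu T}\,u^{H_T}e^{-(u-1)\Theta(H)} .$$
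Taking expectations and using \eqref{eq:super} ends the proof.\qed

\subsection{A growth estimate}\label{sec:growth}

For $r,\mu>0$, let $\Phi_0=r\1_{(0,1]}$ and $\lambda_0(t,B)=\mu+\sum_{b\in B}\Phi_0(t-b)$. The product $\prod_{a\in A}\lambda_0(a,B)$ does not depend on whether $\max A$ belongs to $B$. Hence
\begin{equation}\label{eq:zero}
\sum_{B\subset A}(-1)^{|A\setminus B|}\prod_{a\in A}\lambda_0(a,B)=0\qquad(A\ne\emptyset).
\end{equation}
Both counterexamples use the nonlinearity to undo this cancellation. We therefore need the size of the same sum without signs,
$$m_n(\ell):=\int_{A\subset(0,\ell),\ |A|=n}\ \sum_{B\subset A}\ \prod_{a\in A}\lambda_0(a,B)\,dA>0 .$$

\begin{lemma}\label{lem:growth}
Let $0<R<r/\rho_*$. There is $\ell\ge1$, depending only on $r$ and $R$, such that $\liminf_nm_n(\ell)^{1/n}>R$ for every $\mu>0$.
\end{lemma}

\begin{proof}
Take integers $J>q\ge2$ and let $\ell=J/q+1$. Cut $(0,J/q)$ into $J$ slots of length $1/q$. Let $\mathcal B_k$ be the set of configurations with exactly $k$ points in each slot and no other point, and let $y_k=\int_{\mathcal B_k}\prod_{b\in B}\lambda_0(b,B)\,dB$.

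In each of the first $q$ slots, the $j$-th point has intensity at least $\mu+(j-1)r$. A point in a later slot is within distance $1$ of all the points of the $q-1$ preceding slots, so its intensity is at least $r(q-1)k$. The $k$-point subsets of a slot have measure $q^{-k}/k!$. Therefore
$$y_k\ge\Big(\frac{\mu\,(r/q)^k}{rk}\Big)^{q}\Big(\frac{(r(1-1/q)k)^k}{k!}\Big)^{J-q}.$$
By Stirling's formula,
$$\liminf_ky_k^{1/(Jk)}\ge\theta er,\qquad\theta:=(eq)^{-q/J}(1-1/q)^{1-q/J}.$$

For $B\in\mathcal B_k$ we have $\int_0^\ell\lambda_0(t,B)\,dt\ge rJk$. Integrating over $A\setminus B$ by means of \eqref{eq:LP}, we get for $Jk\le n$
$$m_n(\ell)\ge y_k\,\frac{(rJk)^{n-Jk}}{(n-Jk)!}.$$
Choose $k=\lfloor pn/J\rfloor$ with $p=1/(1+\rho_*)$. Then $p/(1-p)=1/\rho_*$, and \eqref{eq:rho} gives $\rho_*^{-(1-p)}=e^{\rho_*}$. Thus
$$\liminf_nm_n(\ell)^{1/n}\ge(\theta er)^p\Big(\frac{erp}{1-p}\Big)^{1-p}=\theta^p\,r\,e^{1+\rho_*}=\theta^p\,\frac r{\rho_*}.$$
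Taking $q$ large, and then $J$ large, makes $\theta$ as close to $1$ as we wish.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}(a)}\label{sec:a}

Choose $r\in(R\rho_*,\rho)$, so that $r<1$. Let $\ell_0$ be given by Lemma \ref{lem:growth}. For positive integers $d,d'$ and $\eps\in(0,1/2)$, to be chosen below, set $\ell=\ell_0+d+1$, $T=3\ell$, $\delta=r/(2d')$ and
$$\Phi=\Phi_0+\delta\1_{(\ell,3\ell)},\qquad\phi(x)=\mu+x+\eps\delta\sin^2\Big(\frac{\pi x}{2\delta}\Big)\quad(x\ge0),$$
with $\phi=\mu$ on $\R_-$. On $\R_+$ we have $|\phi'-1|\le2\eps$. So $\phi$ is non-decreasing, $\Lip(\phi)\le2$, and
\begin{equation}\label{eq:norm}
\Lip(\phi)\|\Phi\|_1\le(1+2\eps)(r+2\ell\delta).
\end{equation}

\noindent\textbf{The weights.}
We have $\phi(x)=\mu+x$ on $2\delta\mathbb N$, and $r\in2\delta\mathbb N$. Hence $\lambda=\lambda_0$ at all times in $(0,\ell)$. For $B\subset(0,\ell)$ and $t\in(2\ell,3\ell)$,
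$$\lambda(t,B)=\mu+\delta|B|+\frac{\eps\delta}2\big(1-(-1)^{|B|}\big).$$
Let $w^{\rm lin}$ denote the weights of the linear Hawkes process with parameters $(\mu,\Phi)$. For $A\subset(0,\ell)$ with $|A|=n\ge1$, formulae \eqref{eq:w} and \eqref{eq:zero} give
\begin{equation}\label{eq:wa}
w(A\cup\{t\})=w^{\rm lin}(A\cup\{t\})-(-1)^n\,\frac{\eps\delta}2\sum_{B\subset A}\prod_{a\in A}\lambda_0(a,B).
\end{equation}
By Corollary \ref{cor:lin}, $\|w^{\rm lin}_{n+1}\|\le\mu\|\Phi\|_\infty^nT^{n+1}/(n+1)!$.

\medskip
\noindent\textbf{The integrand.}
Let $U(t,X)=\1_{\{2\ell<t<3\ell,\ X\cap[\ell,t)=\emptyset\}}$, which is predictable. Then
$$a_{n+1}(U)=\int_{2\ell}^{3\ell}\int_{A\subset(0,\ell),\ |A|=n}w(A\cup\{t\})\,Q(t,A)\,dA\,dt,\qquad Q(t,A):=\P\big[H^A\cap[\ell,t)=\emptyset\big].$$
We bound $Q$ from below for $A\subset(0,\ell_0)$. Let $Y=H^A\cap(0,\ell)$. Then $Q(t,A)=\E\exp\big(-\int_\ell^t\lambda(s,Y)\,ds\big)$, and
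$$\int_\ell^t\lambda(s,Y)\,ds\le2\mu\ell+4\ell\delta\,|Y|+2\,|Y\cap(\ell-1,\ell)| .$$
On $(0,\ell)$, the mean intensity $y$ of $H^A$ solves $y=\mu+\sum_{a\in A}\Phi_0(\cdot-a)+\Phi_0*y$. Hence
$$y\le\frac\mu{1-r}+\sum_{a\in A}\sum_{j\ge1}\Phi_0^{*j}(\cdot-a).$$
The function $\Phi_0^{*j}$ has mass $r^j$ and is supported in $[0,j]$. It follows that
$$\E|Y|\le\frac{\mu\ell+n}{1-r},\qquad\E|Y\cap(\ell-1,\ell)|\le\frac{\mu+nr^d}{1-r}.$$
By Jensen's inequality, $Q(t,A)\ge c\,e^{-\alpha n}$, where $\alpha=(4\ell\delta+2r^d)/(1-r)$ and $c>0$ does not depend on $n$, $t$ or $A$.

The last term of \eqref{eq:wa} has a constant sign for fixed $n$. Therefore
$$|a_{n+1}(U)|\ge\frac{\eps\delta\ell}2\,c\,e^{-\alpha n}\,m_n(\ell_0)-\|w_{n+1}^{\rm lin}\| .$$
Choose $d$ large, then $d'$ large and $\eps$ small, so that $e^{-\alpha}\liminf_nm_n(\ell_0)^{1/n}>R$ and the right-hand side of \eqref{eq:norm} is less than $\rho$. Then $\liminf_n|a_n(U)|^{1/n}>R$.\qed

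\subsection{Proof of Theorem \ref{th:sharp}(b)}\label{sec:b}

We may assume that $\rho\le1$. Fix $r\in(\rho_*,\rho)$ and $R\in(1,r/\rho_*)$, and let $\ell\ge1$ be given by Lemma \ref{lem:growth}. Choose $\mu>0$ with $r+6\ell\mu<\rho$. Fix $s\in(1/R,1)$, and then $\eps\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\Big(\frac{4e}{r(1-s)}\Big)^{\eps}<sR .
\end{equation}
Set $\nu=2/\eps$, $T=15\ell$ and
$$\Phi=\Phi_0-3\mu\1_{(3\ell,5\ell)}+3\mu\1_{(5\ell,7\ell)}-\nu\1_{(7\ell,15\ell)} .$$
Then $\Phi\le1$, $\mu\le1$ and $\|\Phi_+\|_1<\rho$. We use the four windows
$$I_0=(0,1),\qquad I_1=(8\ell,9\ell),\qquad I_2=(10\ell,11\ell),\qquad I_3=(14\ell,15\ell).$$
Points of $I_1$ have no effect on $I_2$. At a time in $I_3$, a point of $I_1$ contributes $3\mu$ to the argument of the link, and a point of $I_2$ contributes $-3\mu$. A point of $I_0$ contributes $-\nu$ at every time after $8\ell$. Below, $c$ and $C$ are positive constants that do not depend on $k$, $m$ or $n$.

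\medskip
\noindent\textbf{Step 1: the weights grow exponentially.}
Let $W_m$ be the integral of $|w(Y)|$ over the sets $Y\subset I_1\cup I_2\cup I_3$ with $|Y|=m$. We claim that
\begin{equation}\label{eq:Wm}
W_m\ge cR^m\qquad\text{for every odd }m .
\end{equation}
We have $W_1=3\ell\mu>0$. Let $m=2n+1$ with $n\ge1$, and put
$$x_j=(-1)^{n-j}\int_{A\subset(0,\ell),\ |A|=n}\ \sum_{B\subset A,\ |B|=j}\ \prod_{a\in A}\lambda_0(a,B)\,dA,\qquad y_j=\sum_{i\le j}x_i .$$
By \eqref{eq:zero}, $y_j=0$ unless $0\le j\le n-1$. Hence
$$m_n(\ell)=\sum_j|x_j|\le2\sum_j|y_j|\le2\sqrt n\,\Big(\sum_jy_j^2\Big)^{1/2}.$$

Integrate $w$ over the sets with $n$ points in $I_1$, $n$ points in $I_2$ and one point in $I_3$. By \eqref{eq:w}, the result is $\ell\mu\sum_{j,j'}\varphi(j-j')x_jx_{j'}$, where $\varphi(j)=(1+3j)_+$. The second difference $\varphi(j+1)-2\varphi(j)+\varphi(j-1)$ equals $2$ at $j=0$, equals $1$ at $j=-1$, and vanishes elsewhere. Summation by parts gives
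$$\sum_{j,j'}\varphi(j-j')x_jx_{j'}=-2\sum_jy_j^2-\sum_jy_jy_{j+1}\le-\sum_jy_j^2 .$$
So $W_{2n+1}\ge\ell\mu\,m_n(\ell)^2/(4n)>0$, and \eqref{eq:Wm} follows from Lemma \ref{lem:growth}.

\medskip
\noindent\textbf{Step 2: small functionals with prescribed expansions.}
Let $\beta_i=\mu/(\mu+ir)\in(0,1]$ and $p_k(z)=\prod_{i=0}^{k-1}(1-\beta_iz)$. We claim that, for all integers $m\ge1$ and $k\ge\eps m$, there is $F_{k,m}$ such that $F_{k,m}(H)=0$ almost surely and
\begin{equation}\label{eq:Fkm}
\sum_na_n(F_{k,m})z^n=z^mp_k(z),\qquad\|F_{k,m}\|_\infty\le C\,(4e/r)^kR^{-m}.
\end{equation}

Consider a configuration $X=X_0\cup Y$, with $X_0\subset I_0$, $|X_0|=k$, $Y\subset I_1\cup I_2\cup I_3$ and $|Y|=m$. Since $\mu+m\le2m\le\nu k$, we have $\lambda(t,X)=0$ for all $t>8\ell$. By Proposition \ref{prop:lik}, $H$ is almost surely not of this form. Moreover, $\Theta(X)\le\mu T+k$.

In the sum $\sum_{A\subset X}z^{|A|}w(A)\prod_{x\in X\setminus A}\lambda(x,X)$, only the sets $A=A_0\cup Y$ with $A_0\subset X_0$ contribute, because $\lambda(\cdot,X)$ vanishes on $Y$. In formula \eqref{eq:w} for such an $A$, any $B$ that meets $A_0$ gives $\lambda(\min Y,B)=0$, since $\nu\ge\mu$. Hence $w(A_0\cup Y)=(-\mu)^{|A_0|}w(Y)$. The intensities $\lambda(x,X)$ at the points of $X_0$ are $\mu,\mu+r,\dots,\mu+(k-1)r$. Therefore
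\begin{equation}\label{eq:killed}
\sum_{A\subset X}z^{|A|}w(A)\prod_{x\in X\setminus A}\lambda(x,X)=z^mw(Y)\prod_{i=0}^{k-1}(\mu+ir-\mu z)=k!\,c_k\,w(Y)\,z^mp_k(z),
\end{equation}
where $c_k:=\frac1{k!}\prod_{i=0}^{k-1}(\mu+ir)\ge\mu r^{k-1}/k\ge\mu(r/2)^k$.

For odd $m$, define
$$F_{k,m}(X)=\frac{\operatorname{sgn}(w(Y))\,e^{\Theta(X)}}{c_kW_m}$$
on these configurations, and $F_{k,m}=0$ elsewhere. Each $\|w_n\|$ is finite by \eqref{eq:rate}, so Lemma \ref{lem:mix} applies to each term $a_n$. The sets $X_0$ have total measure $1/k!$, so \eqref{eq:killed} gives the identity in \eqref{eq:Fkm}. By \eqref{eq:Wm}, $\|F_{k,m}\|_\infty\le C(2e/r)^kR^{-m}$.

For even $m$, define $F_{k,m}=\beta_k^{-1}(F_{k,m-1}-F_{k+1,m-1})$. Since $p_k-p_{k+1}=\beta_kzp_k$ and $\beta_k^{-1}\le2^k/\mu$, we obtain \eqref{eq:Fkm} again.

\medskip
\noindent\textbf{Step 3: a division of power series.}
Let $k(m)=\lceil\eps m\rceil$. Define power series $G_m$ and numbers $f_m$ by $G_1=z/p_{k(1)}$ and
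$$f_m=\text{the coefficient of $z^m$ in }G_m,\qquad G_{m+1}=(G_m-f_mz^m)\,\frac{p_{k(m)}}{p_{k(m+1)}} .$$
By induction, $G_m=O(z^m)$ and $z=\sum_{j<m}f_jz^jp_{k(j)}+G_mp_{k(m)}$. Thus, coefficient by coefficient,
\begin{equation}\label{eq:div}
z=\sum_{m\ge1}f_m\,z^mp_{k(m)}(z).
\end{equation}
Consider the submultiplicative norm $\|\sum b_jz^j\|_s=\sum|b_j|s^j$. Deleting a monomial does not increase it, and $\|(1-\beta_iz)^{-1}\|_s\le(1-s)^{-1}$. Hence $\|G_m\|_s\le(1-s)^{-k(m)}$, and $|f_m|\le s^{-m}(1-s)^{-k(m)}$. By \eqref{eq:Fkm} and \eqref{eq:eps},
$$\sum_m|f_m|\,\|F_{k(m),m}\|_\infty\le C\sum_m\Big(\frac{4e}{r(1-s)}\Big)^{k(m)}(sR)^{-m}<\infty .$$
So $F_0:=\sum_mf_mF_{k(m),m}$ is bounded, and $F_0(H)=0$ almost surely. Each $a_n$ is continuous for the supremum norm. By \eqref{eq:Fkm} and \eqref{eq:div}, $a_n(F_0)=\1_{\{n=1\}}$.

\medskip
\noindent\textbf{Step 4: conclusion.}
Let $F_1(X)=\1_{\{|X|=1\}}$. Then $a_n(F_1)=0$ for $n\ge2$. Since $w(\{t\})=\mu$,
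$$a_1(F_1)=\int_0^T\mu\,e^{-\Theta(\{t\})}\,dt=\P[H_T=1]>0 .$$
The bounded functional $F=F_1-\P[H_T=1]\,F_0$ therefore satisfies $a_n(F)=0$ for every $n\geq 1$, while $\E[F(H)H_T]=\P[H_T=1]>0$.\qed

\end{document}
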